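\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Et}{\mathbf{\acute{E}t}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\fet}{\mathrm{f\acute{e}t}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\ox}{{\overline{x}}}
\newcommand{\uX}{{\underline{X}}}
\newcommand{\uY}{{\underline{Y}}}
\newcommand{\uP}{{\underline{P}}}
\newcommand{\uF}{{\underline{F}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

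\begin{document}

\title{Faltings topos and higher direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{intro1}
This article sets out to give a short and direct proof of the theorem of Abbes and Gros that connects
the cohomology of the Faltings topos with Galois cohomology (\cite{ag} 10.40).
Let $f\colon Y\rightarrow X$ be a morphism of schemes, $E$ its Faltings site \eqref{site1}, and
$\sigma\colon \tE\rightarrow X_\et$ the projection of the associated topos.
An abelian presheaf $F$ on $E$ restricts, for each \'etale $X$-scheme $U$, to a presheaf $F_U$ on the finite \'etale
site of $U_Y=U\times_XY$. Suppose that all the $F_U$ are sheaves. Write $F^a$ for the sheaf associated with $F$, and
$\cH^i(F)$ for the \'etale sheaf on $X$ associated with $U\mapsto \rH^i((U_Y)_\fet,F_U)$.
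The theorem says that, if $f$ is quasi-compact and quasi-separated, the canonical morphism
\begin{equation}\label{intro1a}
\cH^i(F)\rightarrow \rR^i\sigma_*(F^a)
\end{equation}
is bijective on every geometric stalk, for every $i\geq 0$.
We prove it assuming only that $f$ is {\em quasi-compact} \eqref{main}, and we show that this
assumption cannot be removed \eqref{sharp}.

\subsection{}\label{intro2}
Computations of this kind originate in the work of Faltings \cite{faltings}. For the schemes arising in $p$-adic
Hodge theory, Andreatta and Iovita expressed the stalks of the higher direct images as Galois cohomology groups
(\cite{ai} 4.4; see also the erratum). The only proof of the general statement that we know is the one in \cite{ag},
which computes both sides of \eqref{intro1a} over a strict localization of $X$. It requires the coherence of the Faltings
topos (\cite{ag} 10.5), the description of projective limits of Faltings topoi and of finite \'etale topoi
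(\cite{ag} 11.3 and 11.9), and the theorem on the cohomology of a limit of topoi (\cite{sga4} VI 8.7.7).
It also requires a study of the strictly local case (\cite{ag} 10.22--10.28) and of the effect of sheafification
(\cite{ag} 10.34--10.37), both carried out with points coming from an oriented product of topoi.

\subsection{}\label{intro3}
None of these ingredients is used here, and neither side of \eqref{intro1a} is computed.
The topology of $E$ is generated by {\em vertical} and {\em cartesian} coverings.
We compare an injective resolution of $F$ for the vertical topology with an injective resolution of $F^a$.
The cohomology presheaves of the cone vanish locally on $E$, and what has to be shown is that cartesian
coverings suffice to kill them. Take the first one for which this is in doubt, and divide it by the sections that
die on a cartesian covering. The \v{C}ech complex of a finite vertical covering shows that the quotient is a separated
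presheaf. Being locally zero, it is zero. This is the entire proof \eqref{key}; its prerequisites are
the general facts about sites listed in \S~\ref{not}.

\subsection{}\label{intro4}
On the way to their theorem, Abbes and Gros express the stalk of $\rR^i\sigma_*$ at a geometric point $\ox$
as finite \'etale cohomology of $Y\times_XX_{(\ox)}$ (\cite{ag} 10.30). We no longer need this formula,
but it is useful in its own right, so we give a short proof of it in \S~\ref{stalk}.
That section and \S~\ref{hdi} are independent of each other.

\subsection{}\label{intro5}
The objects and the statements come from \cite{ag}, to which the proofs refer only in order to match definitions.
The vertical topology is the total topology of (\cite{sga4} VI 7.4), already used as an auxiliary in (\cite{ag} \S~8).
The closest antecedent of \ref{key} is Tsuji's description of covering sieves (\cite{ag} 5.8 and 5.9;
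see also \cite{he} \S~6), which likewise exploits the finiteness of vertical coverings.
Induction on the lowest degree in a \v{C}ech spectral sequence is the classical device behind Cartan's criterion
(\cite{godement} II 5.9.2). It is also a familiar principle that descent of bounded below complexes along finite
coverings survives filtered colimits and passage to stalks; see for example \cite{bm}, and \cite{cm} for
the analogous interplay between Nisnevich and finite \'etale coverings.
Finally, \ref{germ}(i) is a version of (\cite{ag} 10.37), obtained here by adjunction.

\section{Notation and conventions}\label{not}

\subsection{}\label{not1}
We take sheaves with values in a universe large enough for all the sites below to be small.
Enlarging the universe affects neither associated sheaves nor cohomology (\cite{sga4} II 3.6 and V 1.9).
For a scheme $S$, the site of \'etale (resp.\ finite \'etale) $S$-schemes is written $\Et_{/S}$
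(resp.\ $\Et_{\rf/S}$), and its topos $S_\et$ (resp.\ $S_\fet$). In both sites the coverings are the jointly
surjective families.

\subsection{}\label{not2}
Consider a category with fibre products, and the topology generated by a collection of families
$(Z_j\rightarrow Z)_j$ that is stable under base change. A presheaf $P$ is a sheaf (resp.\ is separated) if and
only if, for each family in the collection, the diagram
\begin{equation}\label{not2a}
P(Z)\rightarrow \prod_jP(Z_j)\rightrightarrows \prod_{j,k}P(Z_j\times_ZZ_k)
\end{equation}
is exact (resp.\ its first arrow is injective) (\cite{sga4} II 2.3).
A separated presheaf embeds in its associated sheaf.

\subsection{}\label{not3}
On a site with fibre products, the augmented \v{C}ech complex
\begin{equation}\label{not3a}
0\rightarrow M(Z)\rightarrow \prod_{j_0}M(Z_{j_0})\rightarrow \prod_{j_0,j_1}M(Z_{j_0j_1})\rightarrow \cdots
\end{equation}
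of an injective abelian sheaf $M$ is exact for every covering $(Z_j\rightarrow Z)_j$ (\cite{stacks} 03AW).
Here $Z_{j_0\dots j_p}=Z_{j_0}\times_Z\dots\times_ZZ_{j_p}$.
In the other direction, let $M$ be an abelian sheaf such that every covering has a refinement for which
\eqref{not3a} is exact. Then $M$ is {\em acyclic}, that is, $\rH^i(Z,M)=0$ for all objects $Z$ and all $i>0$.
This is Cartan's criterion (\cite{stacks} 03F9).

\subsection{}\label{not4}
Let $g\colon T'\rightarrow T$ be a morphism of topoi, $M\rightarrow A^\bullet$ and $M'\rightarrow B^\bullet$
acyclic resolutions of abelian sheaves of $T$ and $T'$, and $A^\bullet\rightarrow g_*B^\bullet$ a morphism of complexes
extending a morphism $M\rightarrow g_*M'$. On the cohomology of global sections, it induces the composite
\begin{equation}\label{not4a}
\rH^i(T,M)\rightarrow \rH^i(T,g_*M')\rightarrow \rH^i(T',M'),
\end{equation}
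whose second arrow is the edge map of the Cartan--Leray spectral sequence. Indeed, after mapping $B^\bullet$
to an injective resolution of $M'$, we may assume that $g_*B^\bullet$ is a complex of injectives representing
$\rR g_*M'$; and the edge map is the map induced by $g_*M'\rightarrow \rR g_*M'$.

\section{Faltings site and vertical sheaves}\label{site}

\subsection{}\label{site1}
From now on, $f\colon Y\rightarrow X$ is a morphism of schemes. We recall the definition of its
{\em Faltings site} $E$ (\cite{ag} 10.1). An object $Z=(V\rightarrow U)$ consists of an \'etale $X$-scheme $U$ and a finite
\'etale $U_Y$-scheme $V$. Morphisms are commutative squares over $f$, and fibre products are formed componentwise.
For an \'etale $U$-scheme $U'$, put $Z_{U'}=(V\times_UU'\rightarrow U')$. The topology is generated by
\begin{itemize}
\item[(v)] the {\em vertical coverings} $((V_j\rightarrow U)\rightarrow Z)_j$, where $(V_j\rightarrow V)_j$ is a
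covering in $\Et_{\rf/U_Y}$;
\item[(c)] the {\em cartesian coverings} $(Z_{U_j}\rightarrow Z)_j$, where $(U_j\rightarrow U)_j$ is a covering in $\Et_{/X}$.
\end{itemize}
Each of the two classes is stable under base change and under composition.
We write $\tE$ for the topos of sheaves on $E$, and $P^a$ for the sheaf associated with a presheaf $P$.
The direct image by $\sigma\colon \tE\rightarrow X_\et$ is given by $\sigma_*(G)(U)=G(U_Y\rightarrow U)$.

\subsection{}\label{site2}
For a presheaf $F$ on $E$, let $F_U$ be the presheaf $V\mapsto F(V\rightarrow U)$ on $\Et_{\rf/U_Y}$.
We call $F$ a {\em vertical sheaf} if every $F_U$ is a sheaf. These are the sheaves for the pretopology of vertical
coverings, so the abelian ones form an abelian category with enough injectives.

\begin{lem}\label{site3}
{\rm (i)}\ The functor $F\mapsto F^a$ is exact on abelian vertical sheaves, and an injective abelian sheaf of
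$\tE$ is injective as a vertical sheaf.

{\rm (ii)}\ For every \'etale $X$-scheme $U$, the functor $F\mapsto F_U$ from abelian vertical sheaves to abelian
sheaves of $(U_Y)_\fet$ is exact, and takes injective objects to acyclic sheaves.
\end{lem}

(i) The functor preserves kernels, since these are computed in presheaves, and it is left adjoint to the
inclusion of sheaves into vertical sheaves. It is therefore exact, and its right adjoint preserves injectives.

(ii) The vertical coverings of $(V\rightarrow U)$ are exactly the coverings of $V$ in $\Et_{\rf/U_Y}$.
So the functor, which preserves kernels, also preserves local surjectivity. For the same reason, the \v{C}ech complexes of
$F_U$ are \v{C}ech complexes of $F$ for vertical coverings, and the last assertion follows from \ref{not3}.

\subsection{}\label{site4}
Let $F$ be an abelian vertical sheaf. Choose an injective resolution $F\rightarrow J^\bullet$ in vertical sheaves
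and an injective resolution $F^a\rightarrow I^\bullet$ in $\tE$. By \ref{site3}(i), the morphism $F\rightarrow F^a$
extends to a morphism of complexes
\begin{equation}\label{site4a}
u\colon J^\bullet\rightarrow I^\bullet.
\end{equation}
By \ref{site3}(ii), $J_U^\bullet$ is an acyclic resolution of $F_U$. Evaluating $u$ at $(U_Y\rightarrow U)$
and taking cohomology thus gives maps
\begin{equation}\label{site4b}
\rH^i((U_Y)_\fet,F_U)\rightarrow \rH^i((U_Y\rightarrow U),F^a),
\end{equation}
which form a morphism of presheaves on $\Et_{/X}$. The associated morphism of sheaves is
\begin{equation}\label{site4c}
\cH^i(F)\rightarrow \rR^i\sigma_*(F^a).
\end{equation}

This is the morphism of (\cite{ag} 10.39). Indeed, the restriction map of the source of \eqref{site4b} along
$U'\rightarrow U$, and the map \eqref{site4b} itself, are defined there as the composites \eqref{not4a} for
$g\colon (U'_Y)_\fet\rightarrow (U_Y)_\fet$ and $\beta_U\colon \tE_{/\sigma^*U}\rightarrow (U_Y)_\fet$ respectively,
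where $\beta_{U*}$ is restriction to the objects $(V\rightarrow U)$.
It suffices to apply \ref{not4} to $J^\bullet_U\rightarrow g_*J^\bullet_{U'}$ and to
$J^\bullet_U\rightarrow I^\bullet_U=\beta_{U*}(I^\bullet|\sigma^*U)$.

\section{Higher direct images}\label{hdi}

\subsection{}\label{neg}
Let $P$ be an abelian presheaf on $E$. For an object $Z=(V\rightarrow U)$, let $\rL_Z(P)$ be the sheaf of $U_\et$
associated with the presheaf $U'\mapsto P(Z_{U'})$. The functor $\rL_Z$ is exact on abelian {\em presheaves}.

Call a section $s\in P(Z)$ {\em negligible} if its image in $\Gamma(U,\rL_Z(P))$ is zero, or equivalently if it
vanishes on some cartesian covering of $Z$. Since cartesian coverings are stable under base change,
the negligible sections form an abelian subpresheaf $P_0$ of $P$. Since they are stable under composition,
a section that is negligible on each member of a cartesian covering is negligible.
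Finally, if $P_0=P$, then $\rL_Z(P)=0$ for every $Z$.

\begin{prop}\label{key}
Suppose that $f$ is quasi-compact. Let $C^\bullet$ be a bounded below complex of injective abelian vertical sheaves,
and let $P^n$ be the presheaf $Z\mapsto \rH^n(C^\bullet(Z))$. If $(P^n)^a=0$ for all $n$, then
$\rL_Z(P^n)=0$ for all $n$ and all objects $Z$ of $E$.
\end{prop}

We argue by induction on $n$, starting from the fact that $P^n=0$ for $n\ll 0$. Assume that $\rL_Z(P^q)=0$ for all $q<n$
and all $Z$, and put $P=P^n$. It is enough to prove that the quotient presheaf $P/P_0$ is separated: it then embeds in
$(P/P_0)^a$, which is a quotient of $P^a=0$, so that $P=P_0$.

By \ref{not2}, we must show that a section $s\in P(Z)$ over $Z=(V\rightarrow U)$ is negligible as soon as it is
negligible on each member of a cartesian or vertical covering $(Z_j\rightarrow Z)_j$.
The cartesian case was noted in \ref{neg}. It allows us, in the vertical case, to work locally on $U$, and so to assume
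that $U$ is affine. Then $U_Y$ is quasi-compact, and so is $V$. As \'etale morphisms are open, we may replace the
vertical covering by a {\em finite} subcovering.

For every \'etale $U$-scheme $U'$ and every $q$, the augmented \v{C}ech complex of $C^q$ for the vertical covering
$((Z_j)_{U'}\rightarrow Z_{U'})_j$ is exact \eqref{not3}. Sheafify with respect to $U'$.
The products involved being finite, we obtain an exact sequence of complexes of $U_\et$
\begin{equation}\label{keya}
0\rightarrow \rL_Z(C^\bullet)\rightarrow \prod_{j_0}\rL_{Z_{j_0}}(C^\bullet)\rightarrow
\prod_{j_0,j_1}\rL_{Z_{j_0j_1}}(C^\bullet)\rightarrow\cdots.
\end{equation}
Since $C^\bullet$ is bounded below and the functors $\rL$ are exact, this double complex yields a
convergent spectral sequence
\begin{equation}\label{keyb}
\rE_1^{p,q}=\prod_{j_0,\dots,j_p}\rL_{Z_{j_0\dots j_p}}(P^q)\Rightarrow \rL_Z(P^{p+q})\qquad (p\geq 0).
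\end{equation}
By the induction hypothesis, $\rE_1^{p,q}=0$ for $q<n$. Hence $\rL_Z(P)=\rE_\infty^{0,n}\subset \rE_1^{0,n}$;
in other words, the restriction morphism $\rL_Z(P)\rightarrow \prod_j\rL_{Z_j}(P)$ is injective.
By assumption it kills the image of $s$ in $\Gamma(U,\rL_Z(P))$. So $s$ is negligible, which proves the proposition.

\begin{teo}\label{main}
Let $f\colon Y\rightarrow X$ be a quasi-compact morphism of schemes, and $F$ an abelian presheaf on its Faltings site
such that $F_U$ is a sheaf for every \'etale $X$-scheme $U$. For every $i\geq 0$, the morphism \eqref{site4c}
\begin{equation}\label{maina}
\cH^i(F)\rightarrow \rR^i\sigma_*(F^a)
\end{equation}
is an isomorphism. In particular, so is its stalk at every geometric point of $X$.
\end{teo}

Let $C^\bullet$ be the cone of $u\colon J^\bullet\rightarrow I^\bullet$ \eqref{site4a}. It is bounded below, and its terms
$J^{n+1}\oplus I^n$ are injective vertical sheaves by \ref{site3}(i). By the same lemma,
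$u^a\colon (J^\bullet)^a\rightarrow I^\bullet$ is a morphism between two resolutions of $F^a$ that extends the identity.
So $(C^\bullet)^a$ is exact, that is, the cohomology presheaves of $C^\bullet$ have zero associated sheaves.
Proposition \ref{key} now shows that $\rL_Z(C^\bullet)$ is exact, hence that $\rL_Z(u)$ is a quasi-isomorphism,
for every $Z$. For $Z=(Y\rightarrow X)$, the morphism induced by $\rL_Z(u)$ in degree $i$ is \eqref{maina},
by construction. The theorem follows.

\begin{rema}\label{sharp}
Without quasi-compactness, the theorem fails already for $i=0$. Let $X=\Spec(\mathbb{F}_p)$,
$X_n=\Spec(\mathbb{F}_{p^n})$ and $Y=\coprod_{n\geq 1}X$. For a $Y$-scheme $V$, let $V^{(n)}$ be its part over the
$n$-th copy of $X$. For an \'etale $X$-scheme $U$, let $N(U)$ be the set of $n\geq 1$ such that there is no morphism
$U\rightarrow X_n$. If $U'$ maps to $U$, then $N(U')\subset N(U)$, so projection and restriction make
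\[
F(V\rightarrow U)=\prod_{n\in N(U)}\Gamma(V^{(n)},\mathbb{Z})
\]
into a vertical sheaf. Any $(V\rightarrow U)$ is covered by the objects
$(V^{(n)}\times_XX_n\rightarrow U\times_XX_n)$, on which $F$ vanishes; thus $F^a=0$.
But the section $1\in F(Y\rightarrow X)$ remains non-zero over every $X_m$, because $m+1\in N(X_m)$.
Thus $\cH^0(F)\neq 0$.
\end{rema}

\section{Stalks of the higher direct images}\label{stalk}

\subsection{}\label{stalk1}
In this section, $f$ is quasi-compact and quasi-separated. We fix a geometric point $\ox$ of $X$, with strict
localization $\uX$, and put $\uY=Y\times_X\uX$. The stalk $U_\ox$ of an \'etale $X$-scheme $U$ is the set
of $X$-morphisms $\xi\colon \uX\rightarrow U$. For an object $(V\rightarrow U)$ of $E$ and $\xi\in U_\ox$,
the scheme $V_\xi=V\times_{U,\xi}\uX$ is finite \'etale over $\uY$. A presheaf $M$ on $\Et_{\rf/\uY}$ therefore
defines a presheaf $\psi_*M$ on $E$ by
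\begin{equation}\label{stalk1a}
(\psi_*M)(V\rightarrow U)=\prod_{\xi\in U_\ox}M(V_\xi).
\end{equation}
If $M$ is a sheaf, so is $\psi_*M$. Indeed, for a vertical covering, the exactness of \eqref{not2a} is checked factor by
factor. For the cartesian covering given by $(U_j\rightarrow U)_j$, the diagram \eqref{not2a} is the product over
$\xi\in U_\ox$ of the diagrams
$M(V_\xi)\rightarrow M(V_\xi)^{S_\xi}\rightrightarrows M(V_\xi)^{S_\xi\times S_\xi}$, where $S_\xi$ is the fibre of
$\coprod_j(U_j)_\ox\rightarrow U_\ox$ over $\xi$; these are exact because $S_\xi$ is not empty. We denote by
\begin{equation}\label{stalk1b}
\varphi_\ox\colon \tE\rightarrow \uY_\fet
\end{equation}
the left adjoint of $\psi_*\colon \uY_\fet\rightarrow \tE$, which is constructed in \ref{germ}.

\begin{rema}\label{stalk2}
This is the functor $\theta^*\Phi^*$ of (\cite{ag} 10.29). By definition, $\theta_*M$ is the sheaf on the Faltings site
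of $\uY\rightarrow \uX$ determined by the values $M(V\times_UU^\rf)$ for $U$ separated and of finite presentation over
$\uX$, where $U^\rf$ is the disjoint union of the finitely many sections of $U\rightarrow \uX$.
It is thus the sheaf \eqref{stalk1a} for the morphism $\uY\rightarrow \uX$. As $\Phi_*$ is composition with base change
from $X$ to $\uX$, we get $\Phi_*\theta_*=\psi_*$.
\end{rema}

\subsection{}\label{stalk3}
Let $\cN$ be the cofiltered category of pairs $(U,\xi)$, with $U$ an affine scheme \'etale over $X$ and $\xi\in U_\ox$.
Then $\uY$ is the limit over $\cN$ of the quasi-compact and quasi-separated schemes $U_Y$, and the transition morphisms are
affine. By (\cite{ega4} 8.8.2, 8.10.5 and 17.7.8), the functors $V\mapsto V_\xi$ identify $\Et_{\rf/\uY}$ with
the filtered colimit of the categories $\Et_{\rf/U_Y}$, and every finite covering in $\Et_{\rf/\uY}$ comes from a finite
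covering in one of them. Hence a presheaf $P$ on $E$ defines a presheaf $\uP$ on $\Et_{\rf/\uY}$ by
\begin{equation}\label{stalk3a}
\uP(V_\xi)=\varinjlim_{(U',\xi')\rightarrow (U,\xi)}P(V\times_UU'\rightarrow U'),
\end{equation}
where $(U,\xi)$ and $(U',\xi')$ lie in $\cN$.

A morphism $\uP\rightarrow M$ is the same as a family of maps $P(V\rightarrow U)\rightarrow M(V_\xi)$, for $(U,\xi)$ in
$\cN$ and $V$ in $\Et_{\rf/U_Y}$, compatible with the morphisms of $E$ that respect the points $\xi$.
Such a family extends uniquely to the pairs $(U,\xi)$ with $U$ not necessarily affine: restrict first to an affine
\'etale neighbourhood of $\xi$, the choice being immaterial since these neighbourhoods form a cofiltered category.
By \eqref{stalk1a}, the extended families are the morphisms $P\rightarrow \psi_*M$. Thus
\begin{equation}\label{stalk3b}
\Hom(\uP,M)=\Hom(P,\psi_*M).
\end{equation}

\begin{lem}\label{germ}
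{\rm (i)}\ If $F$ is a vertical sheaf of sets, then $\uF$ is a sheaf and $\varphi_\ox(F^a)=\uF$.

{\rm (ii)}\ On abelian sheaves, $\varphi_\ox$ is exact and takes injective objects to acyclic sheaves.
\end{lem}

The objects of $\Et_{\rf/\uY}$ are quasi-compact, so only finite coverings need to be considered in \ref{not2}
and \ref{not3}. By \ref{stalk3}, and because filtered colimits commute with finite products, the diagrams
\eqref{not2a} and \eqref{not3a} for $\uF$ and a finite covering are filtered colimits of the corresponding
diagrams for $F$ and vertical coverings. It follows that $\uF$ is a sheaf for every vertical sheaf $F$, and that it is
acyclic if $F$ is an injective abelian sheaf of $\tE$. For a sheaf $M$ of $\uY_\fet$, \eqref{stalk3b} gives
\[
\Hom(\uF,M)=\Hom(F,\psi_*M)=\Hom(F^a,\psi_*M).
\]
So $\varphi_\ox$ exists and (i) holds. Finally, $\varphi_\ox$ commutes with colimits as a left adjoint, and with finite
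limits by \eqref{stalk3a}; it is therefore exact on abelian sheaves.

\begin{prop}\label{stalk5}
Under the assumptions of \ref{stalk1}:
\begin{itemize}
\item[{\rm (i)}] The functors $F\mapsto \sigma_*(F)_\ox$ and $F\mapsto \Gamma(\uY_\fet,\varphi_\ox(F))$ on $\tE$ are
canonically isomorphic.
\item[{\rm (ii)}] For abelian sheaves $F$ of $\tE$, this isomorphism extends to an isomorphism of $\delta$-functors
\begin{equation}\label{stalk5a}
\rR^i\sigma_*(F)_\ox\stackrel{\sim}{\rightarrow}\rH^i(\uY_\fet,\varphi_\ox(F))\qquad (i\geq 0).
\end{equation}
\end{itemize}
\end{prop}

(i) By \ref{germ}(i) and \eqref{stalk3a}, both send $F$ to the colimit over $\cN$ of the sets $F(U_Y\rightarrow U)$.

(ii) The left-hand side is a $\delta$-functor that vanishes on injectives in positive degrees. By \ref{germ}(ii),
so is the right-hand side. Both are therefore universal, and they agree in degree $0$ by (i).

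\end{document}
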